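# Expanding Ricci solitons from graphs of norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Lee constructed expanding gradient Ricci solitons with positive curvature operator whose curvature tends to zero, but not quadratically. We give a short proof of their theorem: the Schulze–Simon soliton coming out of the graph of a small multiple of the $\ell^q$ norm, $1<q\le 5/4$, is such an example. Other norms give their two companion theorems, and also solitons whose curvature decays arbitrarily slowly.

## 1. Introduction

Throughout, $n\ge3$. An *expander* is a complete manifold $(M^n,g)$ with a function $f$ such that $\operatorname{Ric}+\frac12g=\nabla^2f$. Its *canonical flow* is $g(t)=t\phi_t^*g$, $t>0$, where $\phi_t$ is generated by $-\nabla f/t$ and $\phi_1=\mathrm{id}$. We write $d_t$ and $B_t$ for the distances and balls of $g(t)$, and $r$ for the $g$-distance from a fixed point. The scalar curvature is $R$, and $\lambda_1\le\lambda_2\le\cdots$ are the eigenvalues of the curvature operator $\operatorname{Rm}$.

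An expander is *conical in the distance sense* if $d_t$ converges as $t\downarrow0$, pointwise and in the pointed Gromov–Hausdorff sense, to a cone metric $d_0$ on $M$. It is *smoothly conical* if its end can be identified with that of a smooth cone $g_C=d\varrho^2+\varrho^2g_Y$ so that $f=\varrho^2/4+\text{const}$ and $|\nabla_{g_C}^k(g-g_C)|=o(\varrho^{-k})$ for all $k$.

**Theorem A** (Chan–Lee [CL, Theorems 1.1, 1.3, 1.4]). *For each $n\ge3$ there are infinitely many expanders with $\operatorname{Rm}>0$, conical in the distance sense, of each of the following kinds:*

1. *$|\operatorname{Rm}|\to0$ at infinity and $\limsup_{r\to\infty} r^2\lambda_n=\infty$;*
2. *$0<\limsup_{r\to\infty}|\operatorname{Rm}|<\infty$;*
3. *smoothly conical, with $\liminf_{r\to\infty} r^k|\operatorname{Rm}|=0$ for every $k$.*

Part 1 is their main theorem, and answers a question of Chow, Lu and Ni. Part 3 answers a question of Cao and Liu and extends a construction of Chan and Zhu [CZ].

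### The known proof

The only previous proof I know is that of [CL]. It builds sequences of metrics with $\operatorname{Rm}\ge1$ on $S^{n-1}$ by gluing warping functions. It fills in their cones by Deruelle's existence theorem [D1], which rests on a continuity method and the Nash–Moser theorem, and then passes to a limit.

The limit is analysed with two results of Deruelle, Schulze and Simon: a curvature estimate near Reifenberg points, and a regularity theorem for flows coming out of metric spaces [DSS]. Strict positivity comes from a lemma of Gianniotis and Schulze [GS]. Part 3 also uses the local maximum principle of Lee and Tam. Chan, Lavoyer and Lee [CLL] recently reproved the existence step using a weak stability theory for Ricci flow.

### What is new

Let $G$ be the group of signed permutations of the standard basis $e_1,\dots,e_n$ of $\mathbb R^n$. We normalise the asymptotic volume ratio so that $\operatorname{AVR}(\mathbb R^n)=1$.

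**Theorem B.** *Let $u$ be a $G$-invariant norm on $\mathbb R^n$, with Lipschitz constant $L$. There is an expander with bounded curvature, $\operatorname{Rm}>0$ and*
$$(1+L^2)^{-n/2}\le\operatorname{AVR}<1,$$
*which is conical in the distance sense. Its cone is the graph of $u$ in $\mathbb R^{n+1}$ with the intrinsic metric. It contains a geodesic half-line $\Gamma_+$, going to infinity, such that the following hold.*

- **(a)** *If $u$ is $C^1$ away from $0$, then $|\operatorname{Rm}|\to0$ at infinity.*
- **(b)** *If $u=c\|\cdot\|_q$ with $0<c\le\frac12$ and $1\le q\le\frac54$, then $\lambda_n\ge C^{-1}r^{-4(q-1)}$ on $\Gamma_+$ for large $r$.*
- **(c)** *If $u$ is smooth away from $0$ and linear near $e_n$, then the expander is smoothly conical, and $|\operatorname{Rm}|=O(r^{-k})$ on $\Gamma_+$ for every $k$.*

*Proof that Theorem B implies Theorem A.* For part 1 take $u=c\|\cdot\|_{5/4}$. Then $|\operatorname{Rm}|\to0$ by (a), and $r^2\lambda_n\ge r/C$ far out on $\Gamma_+$ by (b). For part 2 take $u=c\|\cdot\|_1$ and apply (b).

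For part 3, let $\chi$ be a smooth even convex function that vanishes on $[-\frac12,\frac12]$ and has $\chi(1)=1$. The norm with unit ball $\{\sum\chi(x_i)\le1\}$ is smooth away from $0$ and equals $x_n$ near $e_n$. Apply (c) to $c$ times this norm.

In each case $\operatorname{AVR}<1$, and $\operatorname{AVR}\to1$ as $c\to0$. So infinitely many of the examples are distinct, even up to scaling. ∎

The explicit rate in (b) is not in [CL], nor is the arbitrarily slow decay proved in Section 7. Three ideas shorten the proof.

- Convex graphs have $\operatorname{Rm}\ge0$ by the Gauss equation. No gluing is needed, and the earlier blow-down theorem of Schulze and Simon replaces Deruelle's existence theorem.
- The group $G$ diagonalises $\operatorname{Rm}$ along an axis. This gives strict positivity and reduces the study of $\lambda_n$ to that of $R$.
- By the Harnack inequality, small curvature at one point forces the cone to be nearly Euclidean nearby. Measuring one triangle then bounds $R$ from below. Parts 1 and 2 therefore need no regularity theory at $t=0$.

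From [CL] we keep the idea of reading the curvature decay from the flow at small times, and the choice of mildly singular, singular and partly flat cones for the three parts.

## 2. Standard facts

We use the following published results. None concerns the decay of curvature at spatial infinity.

**(F1) Blow-down** [SS, Theorems 1.2 and 5.1]. Let $(N,h)$ be complete, with bounded $\operatorname{Rm}\ge0$ and $\operatorname{AVR}>0$. There is a complete Ricci flow $\bar g(t)$, $t\ge0$, of bounded curvature, with $\bar g(0)=h$ and, for some $K$,
$$\operatorname{Rm}\ge0,\qquad|\operatorname{Rm}|\le K/t,\qquad d_h-K\sqrt t\le d_{\bar g(t)}\le d_h .$$
For any base point and any $s_i\downarrow0$, a subsequence of the flows $s_i^2\bar g(t/s_i^2)$ converges for $t>0$, in the pointed smooth Cheeger–Gromov sense, to the canonical flow of an expander with the same AVR as $h$. By uniqueness [ChZ], every isometry of $h$ is an isometry of $\bar g(t)$.

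The next three facts, due to Hamilton, hold on any complete connected Ricci flow on $(0,\infty)$ with $\operatorname{Rm}\ge0$ and $|\operatorname{Rm}|\le K/t$.

**(F2) Strong maximum principle** [H1]. If $R$, respectively $\operatorname{Rm}$, is positive at one point at some time, then it is positive everywhere at all later times.

**(F3) Harnack inequality** [H2]. For $0<s<T$,
$$sR(x,s)\le T\,R(a,T)\exp\frac{d_s(a,x)^2}{2(T-s)}.$$

**(F4) Distance distortion** [H3, §17]. The function $s\mapsto d_s(x,y)$ is locally Lipschitz. Suppose it is differentiable at $s$, and $\operatorname{Ric}\le\Lambda$ along a minimising $g(s)$-geodesic from $x$ to $y$. Then $0\le-\partial_sd_s(x,y)\le C_n\sqrt\Lambda$.

**(F5) Volume convergence** [CC, Theorem 5.9]. Under noncollapsed pointed Gromov–Hausdorff convergence of complete $n$-manifolds with $\operatorname{Ric}\ge0$, volumes of balls converge to the Hausdorff measures $\mathcal H^n$ of the limit balls.

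We also use textbook comparison geometry, Shi's estimates and Cheeger–Gromov compactness. Constants $C$ may depend on $n$, $u$ and the expander, and may change from line to line.

## 3. The expander of a norm

Let $d_0$ be the intrinsic distance of the graph of $u$, regarded as a metric on $\mathbb R^n$. It is bi-Lipschitz to the Euclidean metric. The graph is invariant under dilations, so $(\mathbb R^n,d_0)$ is a metric cone with tip $0$.

### Smoothing the cone

Let $\eta\ge0$ be a radial mollifier supported in the unit ball, with $\eta(0)>0$. Put
$$u_s(x)=\int u(x-sy)\,\eta(y)\,dy,\qquad h_s=dx^2+du_s\otimes du_s .$$
The function $u_s$ is smooth, convex, $G$-invariant and $L$-Lipschitz. It has bounded Hessian, and $u\le u_s\le u+Ls$. Since $u_s(sx)=su_1(x)$, dilation identifies $h_s$ with $s^2h_1$.

By the Gauss equation, the eigenvalues of $\operatorname{Rm}(h_1)$ are products of two principal curvatures of the graph. So they are bounded and nonnegative.

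The nonnegative measure $\Delta u$ vanishes on no neighbourhood of $0$, because a harmonic function has no strict minimum. Hence $\Delta u_1(0)>0$, and by symmetry $D^2u_1(0)$ is a positive multiple of the identity. Thus $h_1$ is not flat. The bounds $dx^2\le h_1\le(1+L^2)dx^2$ and Bishop–Gromov rigidity now give
$$(1+L^2)^{-n/2}\le\operatorname{AVR}(h_1)<1 .$$

Nearest-point projection onto the epigraph of $u_s$ is $1$-Lipschitz (the Busemann–Feller lemma). It maps the graph of $u$ into the graph of $u_s$, moving points by at most $Ls$. So $d_{h_s}\le d_0+Cs$. Projecting the graph of $u_s$ to that of $u+Ls$ in the same way gives $d_0\le d_{h_s}+Cs$.

### Passing to the limit

Apply (F1) to $h_1$ with base point $0$. After dilation, the rescaled flows are $G$-invariant flows $g_i(t)$ on $\mathbb R^n$ with $g_i(0)=h_{s_i}$ and
$$d_0-K\sqrt t-Cs_i\le d_{g_i(t)}\le d_0+Cs_i. \tag{1}$$
Let $(M,g(t),p)$ be the limit, and $g=g(1)$. Let $\psi_i$ be the Cheeger–Gromov embeddings of an exhaustion of $M$ into $\mathbb R^n$, so that $\psi_i(p)=0$ and $\psi_i^*g_i(t)\to g(t)$. By (1), for each $t>0$,
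$$d_t(x,y)-o(1)\le d_0(\psi_ix,\psi_iy)\le d_t(x,y)+K\sqrt t+o(1)$$
locally uniformly on $M\times M$. As $t$ is arbitrary, the $\psi_i$ are locally equicontinuous. So a subsequence converges locally uniformly to a continuous map $\psi:M\to\mathbb R^n$, which is injective by the left inequality.

Given $z\in\mathbb R^n$, (1) shows that $\psi_i^{-1}(z)$ is defined for large $i$ and stays in a compact set. Each of its limit points is mapped to $z$ by $\psi$. Hence $\psi$ is bijective and $\psi_i^{-1}(z)\to\psi^{-1}(z)$. The left inequality also shows that $\psi^{-1}$ is continuous.

We use $\psi$ to identify $M$ with $\mathbb R^n$ as a topological space, keeping the smooth structure of $M$. Then $d_{g_i(t)}\to d_t$ pointwise, and likewise for $R$ and $|\nabla^k\operatorname{Rm}|$. In particular,
$$d_0-K\sqrt t\le d_t\le d_0, \tag{2}$$
so the expander is conical in the distance sense, with the stated cone.

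Each $d_t$ is $G$-invariant, so $G$ acts by smooth isometries of $g(t)$ by the Myers–Steenrod theorem. The metric $g$ has bounded curvature and $\operatorname{AVR}(g)=\operatorname{AVR}(h_1)>0$. Therefore it has positive injectivity radius, and all derivatives of its curvature are bounded.

### The axis

Fix $t>0$. The line $\mathbb Re_i$ is the fixed set of the stabiliser of $e_i$. So it is a totally geodesic submanifold, that is, a geodesic of $g(t)$. Let $E_i$ be its unit tangent at $0$, pointing towards $e_i$.

The group $G$ permutes the vectors $\pm E_i$ as it permutes the $\pm e_i$. The $E_i$ are orthonormal, since for $i\ne j$ some reflection reverses $E_i$ and fixes $E_j$. Extend them by parallel transport along $\Gamma=\mathbb Re_n$. At every point of $\Gamma$, the stabiliser $H$ of $e_n$ then acts on $(E_i)$ as it acts on $(e_i)$.

The sign changes in $H$ act on the bivectors $E_i\wedge E_j$, $i<j$, by pairwise distinct characters. Since $\operatorname{Rm}$ commutes with $H$, it is diagonal in this basis. Using also the permutations in $H$, we get functions $A,B$ on $\Gamma$ with
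$$\operatorname{Rm}(E_i\wedge E_j)=A\,E_i\wedge E_j,\qquad \operatorname{Rm}(E_i\wedge E_n)=B\,E_i\wedge E_n\qquad(i,j<n). \tag{3}$$

**Positivity.** The metric $g(t)$ is not flat, because $M$ is simply connected and $\operatorname{AVR}<1$. So $R>0$ by (F2). At $0$ the whole group $G$ acts, so $A=B$ there. Hence $\operatorname{Rm}>0$ at $0$ for all $t$, and (F2) gives $\operatorname{Rm}>0$ everywhere.

**Scaling.** For $\sigma\in G$, the gradient of $f\circ\sigma-f$ is parallel, hence zero because $\operatorname{Ric}>0$. So $\nabla f$ is $G$-invariant. It therefore vanishes at $0$ and is tangent to $\Gamma$, and $\phi_t$ preserves $\Gamma_+:=[0,\infty)e_n$. Take $r=d_1(0,\cdot)$. From $g(t)=t\phi_t^*g$ we get
$$r(\phi_tx)=\frac{d_t(0,x)}{\sqrt t},\qquad R_g(\phi_tx)=tR(x,t). \tag{4}$$
As $t\downarrow0$, the point $\phi_t(e_n)$ sweeps out the end of $\Gamma_+$, with $r$ comparable to $t^{-1/2}$.

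**From $R$ to $\lambda_n$.** Differentiate the second identity in (4) at $t=1$. Using $\partial_tR=\Delta R+2|\operatorname{Ric}|^2$ and the soliton identity $\nabla R=-2\operatorname{Ric}(\nabla f)$, we obtain
$$2\operatorname{Ric}(\nabla f,\nabla f)=R+\Delta R+2|\operatorname{Ric}|^2\le C .$$
Since $\nabla^2f\ge g/2$, we have $|\nabla f|\ge r/2$. So on $\Gamma$ the metric $g$ satisfies $(n-1)B=\operatorname{Ric}(E_n,E_n)\le Cr^{-2}$.

By (3), $R=(n-1)(n-2)A+2(n-1)B$, and at most $n-1$ eigenvalues of $\operatorname{Rm}$ differ from $A$. Therefore
$$\lambda_n\ge A\ge n^{-2}R-Cr^{-2}\qquad\text{on }\Gamma\setminus\{0\}. \tag{5}$$

## 4. Proof of (a)

Let $z_j\to\infty$ in $M$, and put $r_j=r(z_j)$, $t_j=r_j^{-2}$ and $x_j=\phi_{t_j}^{-1}(z_j)$. By (4), $d_{t_j}(0,x_j)=1$. By (2), after passing to a subsequence, $x_j\to x\ne0$ and
$$(M,r_j^{-2}g,z_j)\cong(M,g(t_j),x_j)\longrightarrow(\mathbb R^n,d_0,x)$$
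in the pointed Gromov–Hausdorff sense. For each $\delta>0$, Bishop–Gromov and (F5) give
$$\liminf_j\operatorname{vol}B_g(z_j,1)\ge\lim_j\frac{\operatorname{vol}B_g(z_j,\delta r_j)}{(\delta r_j)^n}=\frac{\mathcal H^n(B_{d_0}(x,\delta))}{\delta^n}.$$
The graph is $C^1$ near $x$. So, as $\delta\to0$, the right side tends to the volume of the Euclidean unit ball.

A subsequence of $(M,g,z_j)$ converges smoothly. The limit has $\operatorname{Ric}\ge0$, and its unit ball has Euclidean volume, so that ball is flat. Thus every sequence $z_j\to\infty$ has a subsequence along which $|\operatorname{Rm}|\to0$. ∎

## 5. Proof of (b)

Fix $\kappa>0$ such that the injectivity radius of $g$ exceeds $2\kappa$. Then that of $g(t)$ exceeds $2\kappa\sqrt t$.

**Lemma.** *Let $a\in M$ and $t>0$, and let $\exp=\exp_a$ and $|\cdot|$ refer to $g(t)$. If $v,w\in T_aM$ and $|v|,|w|<\kappa\sqrt t$, then*
$$\big|\,d_0(\exp v,\exp w)-|v-w|\,\big|\le C\,t\sqrt{R(a,2t)},$$
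*with $C$ independent of $a,t,v,w$.*

*Proof.* Put $x=\exp v$, $y=\exp w$ and $Q=R(a,2t)$. Let $0<s\le t$. By (2), $d_s(a,x)$ and $d_s(a,y)$ are less than $(\kappa+K)\sqrt t$. So every minimising $g(s)$-geodesic from $x$ to $y$ lies in $B_s(a,2(\kappa+K)\sqrt t)$. On this ball, (F3) with $T=2t$ gives
$$R(\cdot,s)\le CtQ/s. \tag{6}$$
Since $\operatorname{Ric}\le R$, (F4) yields
$$0\le d_0(x,y)-d_t(x,y)\le C\int_0^t\sqrt{tQ/s}\,ds\le Ct\sqrt Q .$$

By (6) with $s=t$, the sectional curvatures of $g(t)$ lie in $[0,CQ]$ on the normal ball $B_t(a,2\kappa\sqrt t)$. This ball contains the minimising geodesics from $x$ to $y$. Rauch comparison gives
$$(1-CtQ)\,|v-w|\le d_t(x,y)\le|v-w| .$$
The error here is at most $Ct^{3/2}Q$, which is at most $Ct\sqrt Q$ because $tQ\le C$. ∎

We apply the lemma to one triangle. Let $t$ be small, put $\rho=\kappa\sqrt t/2$, and set
$$a=e_n,\qquad x=e_n+\rho e_1,\qquad y=e_n+\rho e_2 .$$

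**The triangle in the flow.** Since $d_t(a,x)\le d_0(a,x)<2\rho$, there is a unique $v$ with $|v|<\kappa\sqrt t$ and $x=\exp v$. The reflections in $e_2,\dots,e_{n-1}$ fix $a$ and $x$, so they fix $v$. Hence $v=\alpha E_1+\beta E_n$ for some $\alpha,\beta$. Exchanging $e_1$ and $e_2$ gives $y=\exp w$ with $w=\alpha E_2+\beta E_n$.

Let $b=\exp(\beta E_n)$, which lies on $\Gamma_+$ for small $t$. Since $|v-w|=\sqrt2\,|v-\beta E_n|$, the lemma gives
$$\sqrt2\,d_0(x,b)-d_0(x,y)\le Ct\sqrt{R(a,2t)}. \tag{7}$$

**The triangle in the cone.** Put $m=c\rho^q$ and $\tau=u(x)-u(a)$. The mean value theorem and $q\le\frac54$ give
$$\tau=c\big((1+\rho^q)^{1/q}-1\big)\ge\frac{4m}{5(1+\rho)}. \tag{8}$$
The distance $d_0(x,b)$ is at least the Euclidean distance in $\mathbb R^{n+1}$ from $(x,c+\tau)$ to the line spanned by $(e_n,c)$. Since $c\le\frac12$, for small $\rho$ we get
$$2d_0(x,b)^2\ge2\rho^2+\frac{2\tau^2}{1+c^2}\ge2\rho^2+\frac{128\,m^2}{125(1+\rho)^2}\ge2\rho^2+1.01\,m^2 .$$

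On the segment $x_\theta=(1-\theta)x+\theta y$, $0<\theta<1$, we have $u(x_\theta)=c\big(1+\rho^q\theta^q+\rho^q(1-\theta)^q\big)^{1/q}$. Hence
$$\Big|\frac{d}{d\theta}u(x_\theta)\Big|\le c\rho^q\,\big|\theta^{q-1}-(1-\theta)^{q-1}\big|\le m. \tag{9}$$
Lifting this segment to the graph gives $d_0(x,y)^2\le2\rho^2+m^2$.

**Conclusion.** Insert these two bounds in (7). As $m\le\rho$,
$$Ct\sqrt{R(a,2t)}\ge\sqrt{2\rho^2+1.01\,m^2}-\sqrt{2\rho^2+m^2}\ge\frac{m^2}{400\rho}.$$
Since $t$ is a fixed multiple of $\rho^2$, (4) turns this into
$$R_g(\phi_{2t}a)=2tR(a,2t)\ge C^{-1}(m/\rho)^4. \tag{10}$$
Here $m/\rho=c\rho^{q-1}$, and $r(\phi_{2t}a)$ is comparable to $1/\rho$. So $R\ge C^{-1}r^{-4(q-1)}$ on $\Gamma_+$ for large $r$. Because $4(q-1)\le1<2$, (5) gives the same bound for $\lambda_n$. ∎

This completes the proof of parts 1 and 2 of Theorem A.

## 6. Proof of (c)

This part uses two more published results.

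**(F6) Local estimates** ([Ch, Corollary 3.2], with Shi's estimates in the form [CCG, Theorem 14.16]). Let a complete Ricci flow on $[0,1]$ satisfy $|\operatorname{Rm}|\le K/t$. Suppose that at $t=0$ we have $|\nabla^k\operatorname{Rm}|\le A_k$ for all $k\ge0$ on a ball of radius $\delta$. Then at the centre of that ball, $|\nabla^k\operatorname{Rm}|\le C_k(n,K,\delta,A_0,\dots,A_k)$ for all $t\in[0,1]$.

**(F7) Asymptotics** [D2, §3]. An expander with $\operatorname{Rm}\ge0$ and $|\nabla^k\operatorname{Rm}|=O(r^{-2-k})$ for all $k\ge0$ is smoothly conical.

As $s\to0$, $u_s\to u$ smoothly on compact subsets of $\mathbb R^n\setminus\{0\}$. By (F6), on each such set,
$$|\nabla^k\operatorname{Rm}(g_i(t))|\le C_k\qquad(0\le t\le1), \tag{11}$$
uniformly in $i$. These bounds pass to $g(t)$.

Let $z$ be far from $0$, and put $t=r(z)^{-2}$ and $x=\phi_t^{-1}(z)$. By (2) and (4), $1\le d_0(0,x)\le2$. Hence
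$$|\nabla^k\operatorname{Rm}_g|(z)=t^{1+k/2}\,|\nabla^k\operatorname{Rm}_{g(t)}|(x)\le C_k\,r(z)^{-2-k},$$
and the expander is smoothly conical by (F7).

For small $s$, the function $u_s$ is linear near $e_n$, so $h_s$ is flat there. Under Ricci flow, each $\partial_t^kR$ is a universal polynomial, without constant term, in $\operatorname{Rm}$ and its covariant derivatives. So for large $i$, the function $t\mapsto R_{g_i(t)}(e_n)$ vanishes to infinite order at $t=0$. By (11), each of its derivatives is bounded on $[0,1]$, uniformly in $i$.

Taylor's theorem gives $R_{g_i(t)}(e_n)\le C_kt^k$ for every $k$, and hence $R(e_n,t)\le C_kt^k$. By (4) and $|\operatorname{Rm}|\le C_nR$, the curvature of $g$ decays faster than any power of $r$ along $\Gamma_+$. ∎

## 7. Arbitrarily slow decay

**Corollary.** *Let $\varepsilon:[1,\infty)\to(0,\infty)$ tend to $0$ at infinity. There is an expander with $\operatorname{Rm}>0$, conical in the distance sense, such that $|\operatorname{Rm}|\to0$ at infinity and $\lambda_n/\varepsilon(r)\to\infty$ along $\Gamma_+$.*

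*Proof.* Let $c_k=2^{-k-1}$ for $k\ge1$. Choose $1<r_1<r_2<\cdots\to\infty$ with $\varepsilon\le c_k^5$ on $[r_k,\infty)$. Then choose $q_k\in(1,\frac54]$ with $r_{k+1}^{1-q_k}\ge\frac12$. The norm
$$u=\sum_kc_k\|\cdot\|_{q_k}$$
is $G$-invariant. It is $C^1$ away from $0$, because the series of gradients converges uniformly. So $|\operatorname{Rm}|\to0$ by (a).

Put $c=u(e_n)=\frac12$ and $m=\sum c_k\rho^{q_k}$. The final bounds in (8) and (9) hold term by term, so they hold for $u$. The rest of the proof of (10) is unchanged. Thus $R\ge C^{-1}\mu(r)^4$ far out on $\Gamma_+$, where $\mu(r)=\sum c_kr^{1-q_k}$.

Since $\mu(r)^4\ge1/(16r)$, (5) gives $\lambda_n\ge C^{-1}\mu(r)^4$ there. On $[r_k,r_{k+1}]$ we have $\mu\ge c_k/2$, so $\mu^4/\varepsilon\ge1/(16c_k)\to\infty$. ∎
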